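\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thmstar}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Fact}[equation]{Fact}

\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\suc}{succ}
\newcommand{\bL}{\mathbb{L}^{+}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\on}{\mathord\restriction}
\newcommand{\pure}{\le_0}

\begin{document}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\title[Borel Conjecture and dual Borel Conjecture]
{Borel Conjecture and dual Borel Conjecture by iterating one tree forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goldstern, Kellner, Shelah and Wohofsky
that the Borel Conjecture is consistent with its dual. Both hold after a
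countable support iteration, of length $\omega_2$ over a model of CH, of the
Laver forcing whose successor sets have positive upper density.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{History}

A set $X\subseteq 2^\omega$ has \emph{strong measure zero} (smz) if for every
sequence $(k_n)$ of natural numbers there are binary strings $\sigma_n$ of
length $k_n$ with $X\subseteq\bigcup_n[\sigma_n]$. By a theorem of Galvin,
Mycielski and Solovay~\cite{GMS}, this is equivalent to $X+M\ne2^\omega$ for
every meager $M$. Following Prikry, one calls $X$ \emph{strongly meager} (sm) if
$X+Z\neq 2^\omega$ for every null set $Z$. The Borel Conjecture (BC) asserts
that all smz sets are countable, and the dual Borel Conjecture (dBC) asserts the
same of sm sets.

Both fail under CH. Laver~\cite{Lav} obtained BC by adding Laver reals with
countable support, and Carlson~\cite{Car} obtained dBC by adding Cohen reals.
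Bartoszy\'nski and Shelah showed that Laver's model has no sm sets of size
continuum~\cite{BS03}, and that dBC can be forced without adding Cohen
reals~\cite{BS10}. Finally, Goldstern, Kellner, Shelah and Wohofsky~\cite{GKSW}
proved the consistency of BC+dBC. Theirs is the only earlier proof known to us;
see~\cite{Cie} for a recent account of the area.

\subsection*{The problem}

In an iteration for BC+dBC, each set $X$ of size $\aleph_1$ has to be made
non-smz and non-sm at some stage, and has to stay so afterwards. Carlson's
argument relies on Cohen reals and finite supports, and these destroy BC.
In~\cite{GKSW} the iteration is therefore itself added by a preparatory forcing,
whose conditions are iterations in countable ord-transitive models. There are
two families of iterands (ultralaver and Janus forcings) and two new kinds of
limits, so that the generic iteration can be approximated both by
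$\sigma$-centered iterations and by iterations that preserve a random real.

We use an ordinary countable support iteration of one definable forcing~$\bL$:
Laver forcing with successor sets of positive upper density. Its generic real
codes continuous homomorphisms $\varphi_n:2^\omega\to\{0,1\}^n$. With
$\Omega=\prod_n\{0,1\}^n$, the proof consists of two statements.
\begin{itemize}
\item If $X$ is an uncountable set in the ground model, then each $t\in\Omega$
  in the $\bL$-extension is eventually equal to $(\varphi_n(x))_{n\in\omega}$
  for some $x\in X$.
\item After any countable support iteration of $\bL$, each $t\in\Omega$ is
  eventually different from some old element of $\Omega$, and infinitely often
  equal to another.
\end{itemize}
The first statement lets us replace $X$ by the whole space $\Omega$ of an
intermediate model. The two halves of the second then say that $X$ ends up
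neither smz nor sm. This gives:

\begin{Thmstar}
Assume CH. The countable support iteration of $\bL$ of length $\omega_2$ forces
BC+dBC. In particular, ZFC+BC+dBC is consistent relative to ZFC.
\end{Thmstar}

Our argument does not decide whether dBC holds in Laver's original model.

\subsection*{Prerequisites}

The proof assumes only the textbook theory of proper forcing, as summarized in
Facts~\ref{fact:proper} and~\ref{fact:iteration}. No result of~\cite{GKSW} is
used. Neither are the main results quoted there: Pawlikowski's characterization
of smz sets, the preservation of outer measure by Laver forcing, and the
combinatorial theorem of~\cite{BS10}.

Several ideas are borrowed, although we prove everything we need.
\begin{itemize}
\item Laver forcing relative to a co-ideal is a known construction (see,
  e.g.,~\cite{CGH,GNR}), and Lemma~\ref{lem:pure} is standard. In~\cite{GNR} one
  finds criteria for such a forcing to preserve outer measure.
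\item Choosing $x\in X$ outside countably many exceptions and then pruning a
  tree is Laver's method~\cite{Lav}.
\item Lemma~\ref{lem:linear} is a form of the principle that a random small set
  is an additive complement of a given large set; compare \cite{Lor}, \cite{Car}
  and \cite[Theorem~8]{BS10}. The idea that a condition should leave a large
  fraction of these random choices open comes from the Janus forcings
  of~\cite{GKSW}.
\item The ``infinitely often equal'' half of the preservation theorem follows
  the argument for ``nice'' forcings in~\cite{BS03}, where the iteration theorem
  is credited to Eisworth. The ``eventually different'' half is modelled on the
  preservation of outer measure~\cite{JS,Paw}, with slaloms in place of null
  sets. Section~\ref{sec:iteration} adapts the proof of Shelah's ``Case~A''
  preservation theorem \cite[Ch.~XVIII]{She}, as presented in~\cite{Gol}.
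\end{itemize}
What is new, as far as we know, is Theorem~\ref{thm:onto} and the resulting
reduction of both conjectures to Theorem~\ref{thm:preservation}.

\subsection*{Notation and some basic facts on forcing}

Put $B_n=\{0,1\}^n$, so that $\Omega=\prod_n B_n$. We regard $B_n$ and
$2^\omega$ as vector spaces over the two-element field. ``Almost all'' means all
but finitely many. If $X$ is smz, then the strings $\sigma_n$ in the definition
can be chosen so that each $x\in X$ extends infinitely many of them: split
$\omega$ into infinitely many infinite sets, and cover $X$ along each.

We write $q\le p$ if $q$ is the stronger condition. A \emph{model} is a
countable $N\prec H(\chi)$, for a large regular $\chi$, that contains the
forcing under discussion. A condition is \emph{$N$-generic} if it forces that
the generic filter $G$ meets $D\cap N$ for every dense $D\in N$.

For an iteration $(P_\alpha)$ and $\alpha\le\beta$, the quotient
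$P_\beta/G_\alpha$ is $\{p\in P_\beta:p\on\alpha\in G_\alpha\}$, with the order
of $P_\beta$. Recall that $P_\beta$ is equivalent to $P_\alpha$ followed by this
quotient, and that dense subsets of $P_\beta$ have dense trace on the quotient.
We read $P_\beta$-names also as $P_\beta/G_\alpha$-names. For the following
facts see~\cite{Abr,Gol,She}.

\begin{Fact}\label{fact:proper}
Let $N$ be a model and let $G\subseteq P$ be generic over $V$. Then $N[G]$ is a
model in $V[G]$. If $G$ contains an $N$-generic condition, then $N[G]\cap V=N$.
If $P*\dot Q\in N$, and $q\in P$ is $N$-generic and forces that
$\dot r\in\dot Q$ is $N[G]$-generic, then $(q,\dot r)$ is $N$-generic.
\end{Fact}

\begin{Fact}\label{fact:iteration}
Let $(P_\alpha)_{\alpha\le\delta}$ be a countable support iteration of
separative proper forcings, and let $G_\delta$ be generic.
\begin{enumerate}
\item\label{it:limit} If $\lambda\le\beta\le\delta$, $\lambda$ is a limit, and
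  $p\in P_\beta$ has support contained in $\lambda$, then $p\in G_\beta$ iff
  $p\on\alpha\in G_\alpha$ for all $\alpha<\lambda$.
\item\label{it:tail} For $\alpha<\delta$, $V[G_\delta]$ is a generic extension
  of $V[G_\alpha]$ by the countable support iteration, formed in $V[G_\alpha]$,
  of the remaining iterands.
\item\label{it:catch} Suppose that CH holds, $\delta=\omega_2$, and each iterand
  is forced to have size at most continuum. Then cardinals are preserved, and
  each set of $\aleph_1$ reals in $V[G_\delta]$ belongs to $V[G_\alpha]$ for
  some $\alpha<\omega_2$.
\end{enumerate}
\end{Fact}

\subsection*{Annotated contents}
\begin{description}
\item[Section~\ref{sec:laver}] The forcing $\bL$ and its effect on old
  uncountable sets.
\item[Section~\ref{sec:safe}] A preservation property, verified for one step.
\item[Section~\ref{sec:iteration}] The same property for countable support
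  iterations.
\item[Section~\ref{sec:proof}] The derivation of BC and dBC.
\item[Section~\ref{sec:circle}] Both conjectures for the circle and the real
  line, in the same extension.
\end{description}

\section{Density Laver forcing}\label{sec:laver}

This section provides two properties of $\bL$:
\begin{enumerate}
\item A name with finitely many possible values can be decided without
  lengthening the stem (Lemma~\ref{lem:pure}).
\item The generic homomorphisms map every old uncountable set onto $\Omega$, up
  to finite changes (Theorem~\ref{thm:onto}).
\end{enumerate}

\subsection{Definition and pure decision}

Call $A\subseteq\omega$ \emph{positive} if $\limsup_m|A\cap m|/m>0$. If a finite
union of sets is positive, then so is one of the sets.

\begin{Def}
A condition in $\bL$ is a tree $p\subseteq\omega^{<\omega}$ with a node
$\stem(p)$, comparable with all nodes of $p$, such that
$\suc_p(s)=\{a:s^\frown a\in p\}$ is positive for every $s\in p$ above the stem.
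(``Above'' includes the stem itself.) The order is inclusion. We call $q$ a
\emph{pure} extension of $p$, written $q\pure p$, if $q\le p$ and the stems
agree. The generic real $\ell\in\omega^\omega$ is the union of the stems of the
conditions in~$G$.
\end{Def}

For $s\in p$, let $p^{[s]}$ be the condition consisting of the nodes of $p$
comparable with~$s$. If $s\in p\setminus q$, then $p^{[s]}$ is incompatible with
$q$; so $\bL$ is separative. If $p\in G$, then $\ell$ is a branch of $p$, and
$p^{[\ell\on n]}\in G$ for all $n$.

We say that $p$ \emph{captures} a dense set $D$ if $D\cap\{p^{[s]}:s\in p\}$ is
predense below~$p$. If such a $p$ lies in a model $N$, then it forces
$G\cap D\cap N\ne\emptyset$.

\begin{Lem}\label{lem:pure}
Let $p\in\bL$.
\begin{enumerate}
\item Every dense set $D$ is captured by a pure extension of $p$.
\item Every name $\tau$ for an element of a given finite set is decided by a
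  pure extension of $p$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $E$ be the set of conditions that capture $D$, or that decide $\tau$,
respectively. In both cases $E$ is dense. Call a node $s\in p$ above the stem
\emph{bad} if $p^{[s]}$ has no pure extension in $E$.

Suppose that for a positive set of $a\in\suc_p(s)$ there is
$r_a\pure p^{[s^\frown a]}$ in $E$. In case~(2), shrink this set to a positive
one on which the decided value is constant. Then $\bigcup_a r_a$ is a pure
extension of $p^{[s]}$. It lies in $E$, because the $r_a$ are predense below it.
So $s$ is not bad.

Hence every bad node has a positive set of bad successors. If the stem of $p$
were bad, there would be $r\pure p$ in which all nodes above the stem are bad.
But $r$ has an extension in $E$, and the stem of that extension is not bad.
\end{proof}

\subsection{The generic homomorphisms}

Let $n\ge1$. Write $a\in\omega$ in base $2^n$ as $a=\sum_j a_j2^{nj}$, and
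identify each digit $a_j$ with the vector in $B_n$ given by its binary
expansion. Define a linear map $\varphi_{n,a}:2^\omega\to B_n$ by
\[
  \varphi_{n,a}(x)=\sum_j x(j)\,a_j .
\]
As $a$ runs through the numbers below $2^{nk}$, this lists exactly once each
linear map $2^\omega\to B_n$ that depends only on $x\on k$. Let $\varphi_{0,a}$
be the unique map to~$B_0$.

\begin{Lem}\label{lem:linear}
Let $n\ge1$, let $A$ be positive, and let $v_a\in B_n$ for $a\in A$. Then for
all but finitely many $x\in2^\omega$ the set
\[
  A_x=\{a\in A:\ \varphi_{n,a}\text{ is onto and }\varphi_{n,a}(x)=v_a\}
\]
is positive.
\end{Lem}

\begin{proof}
Consecutive powers of $2^n$ have bounded ratio, so there is $\varepsilon>0$ such
that $|A\cap 2^{nk}|\ge2\varepsilon\cdot2^{nk}$ for infinitely many $k$. Choose
$h$ with $2^n(1-2^{-n})^h<\varepsilon$.

Suppose that there are infinitely many exceptional $x$. Finite-dimensional
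subspaces of $2^\omega$ are finite, so there are linearly independent exceptions
$x_1,\dots,x_h$. For large $k$ their restrictions to $k$ are linearly
independent as well. If $a<2^{nk}$ is chosen uniformly at random, the values
$\varphi_{n,a}(x_1),\dots,\varphi_{n,a}(x_h)$ are therefore independent and
uniformly distributed in $B_n$. By the choice of $h$, they exhaust $B_n$ with
probability greater than $1-\varepsilon$.

Any $a\in A$ for which they exhaust $B_n$ belongs to some $A_{x_i}$. So
$\bigcup_iA_{x_i}$ has upper density at least $\varepsilon$, and some $A_{x_i}$
is positive, a contradiction.
\end{proof}

In the $\bL$-extension we put $\varphi_n=\varphi_{n,\ell(n)}$.

\begin{Thm}\label{thm:onto}
Let $X\subseteq2^\omega$ be uncountable. Then $\bL$ forces: for every
$t\in\Omega$ there is $x\in X$ such that, for almost all $n$, the map
$\varphi_n$ is onto and $\varphi_n(x)=t(n)$.
\end{Thm}

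\begin{proof}
Let $\dot t$ be a name for an element of $\Omega$, and let $p$ be a condition
with nonempty stem. Going up the tree level by level, use
Lemma~\ref{lem:pure}(2) to replace the subtree at each node $u$ strictly above
the stem by a pure extension deciding $\dot t(|u|-1)$. Each successor set is
changed only finitely often, so this yields a condition $q\pure p$. For $s\in q$
above the stem and $a\in\suc_q(s)$, the condition $q^{[s^\frown a]}$ forces
$\dot t(|s|)=v^s_a$ for some $v^s_a\in B_{|s|}$.

For each such $s$, apply Lemma~\ref{lem:linear} to $n=|s|$, the set
$A^s=\suc_q(s)$ and the values $v_a^s$. Altogether there are only countably many
exceptions, so we can pick $x\in X$ such that all the sets $A^s_x$ are positive.
Let $r\pure q$ be the tree with $\suc_r(s)=A^s_x$ at each of its nodes $s$ above
the stem. Then $r$ forces that $\varphi_n$ is onto and $\varphi_n(x)=\dot t(n)$
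for all $n\ge|\stem(p)|$.
\end{proof}

\section{Good models and safe pairs}\label{sec:safe}

Given a model $N$, we choose a point $y\in\Omega$ that escapes all narrow
slaloms in $N$, and a point $z\in\Omega$ that agrees infinitely often with all
points in $N$. The goal of this section is Lemma~\ref{lem:onestep}: some
condition in $\bL$ forces that $y$ and $z$ have the same properties over $N[G]$.
To get through limit stages later, we also have to keep $y$ out of one
prescribed slalom at \emph{every} coordinate.

\subsection{Slaloms}

\begin{Def}
For $c\in\omega$, a \emph{$c$-slalom} is a sequence $S$ of (possibly empty) sets
$S(n)\subseteq B_n$ with $|S(n)|\le(n+2)^c$. A \emph{slalom} is a $c$-slalom for
some $c$. A point $y\in\Omega$ \emph{avoids} $S$ if $y(n)\notin S(n)$ for
all~$n$. For slaloms $S$ and $T$, let $S\cup_nT$ be the slalom with value $S(j)$
at $j<n$ and value $S(j)\cup T(j)$ at $j\ge n$.

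A model $N$ is \emph{good} for $y,z\in\Omega$ if
\begin{itemize}
\item for every slalom $S\in N$, we have $y(n)\notin S(n)$ for almost all $n$,
  and
\item for every $t\in\Omega\cap N$, we have $z(n)=t(n)$ for infinitely many $n$.
\end{itemize}
\end{Def}

Every model is good for some $y,z$, by diagonalization. (For $y$, note that
finitely many slaloms can cover $B_n$ for only finitely many $n$.) From now on
$y$ and $z$ are fixed, and ``good'' refers to them.

\begin{Lem}\label{lem:diagonal}
Let $N$ be good, and let $S\in N$ be a slalom avoided by $y$. Let
$(S_k)_{k\in\omega}\in N$ be a sequence of $c$-slaloms such that
$S_k(n)\subseteq S(n)$ whenever $n<k$. Then $y$ avoids some $S_k$.
\end{Lem}

\begin{proof}
The sets $T(n)=\bigcup_{k\le n}S_k(n)$ form a $(c+1)$-slalom in $N$. Take $k$
such that $y(n)\notin T(n)$ for all $n\ge k$.
\end{proof}

The next lemma is the only part of the preservation argument that depends on the
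choice of upper density as the notion of largeness.

\begin{Lem}\label{lem:average}
Let $A$ be positive, and let $S_a$ be a $c$-slalom for each $a\in A$. There is a
$(c+3)$-slalom $T$, with $T(n)\subseteq\bigcup_aS_a(n)$ for all $n$, such that
every point of $\Omega$ that avoids $T$ avoids $S_a$ for a positive set of
$a\in A$.
\end{Lem}

\begin{proof}
Fix $\varepsilon>0$ and $0<m_0<m_1<\cdots$ with
$|A\cap m_j|\ge\varepsilon m_j$. Let $U_j(n)$ be the set of $v\in B_n$ that lie
in $S_a(n)$ for more than a fraction $(n+2)^{-2}$ of the $a\in A\cap m_j$. By
double counting, $|U_j(n)|\le(n+2)^{c+2}$. Since each $B_n$ is finite, we can
pass to a diagonal subsequence of $(m_j)$ and assume that $U_j(n)=U_n(n)$
whenever $j\ge n$. Then $T(n)=\bigcup_jU_j(n)=\bigcup_{j\le n}U_j(n)$ defines a
$(c+3)$-slalom.

Suppose that $w\in\Omega$ avoids $T$. For each $j$, the fraction of
$a\in A\cap m_j$ such that $w$ does not avoid $S_a$ is at most
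$\sum_n(n+2)^{-2}<2/3$. So $\{a\in A:w\text{ avoids }S_a\}$ has upper density at
least $\varepsilon/3$.
\end{proof}

\subsection{Safe pairs}

In this subsection $P$ is any forcing and $N$ is a good model.

\begin{Def}
A \emph{slalom name} is a $P$-name that, for some fixed $c$, is forced to be a
$c$-slalom. A \emph{pair} $(p,\dot S)$ consists of a condition and a slalom
name.
\begin{itemize}
\item A slalom $S$ is a \emph{guess} for $(p,\dot S)$ if for every $k$ some
  $r\le p$ forces $\dot S\on k=S\on k$.
\item A pair is \emph{safe} (over $N$) if it lies in $N$ and has a guess in $N$
  that is avoided by $y$.
\item For $P=\bL$, we define \emph{pure guesses} and \emph{purely safe} pairs in
  the same way, requiring $r\pure p$.
\end{itemize}
\end{Def}

The guesses for a pair are $c$-slaloms, for the same $c$ as the name, and they
form a closed subset of $\prod_n\mathcal P(B_n)$. Guesses exist: decide
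$\dot S(0),\dot S(1),\dots$ along a decreasing sequence. For $\bL$,
Lemma~\ref{lem:pure}(2) gives pure guesses in the same way. If $p\in N$ and
$\dot S$ is the canonical name for the slalom with all values empty, then
$(p,\dot S)$ is safe.

A \emph{task} is a tuple $(D,\dot T,\dot t,m)\in N$, where $D\subseteq P$ is
dense, $\dot T$ is a slalom name, $\dot t$ is a name for an element of $\Omega$,
and $m\in\omega$. Any one task can be carried out without losing safety:

\begin{Lem}\label{lem:task}
Let $(p,\dot S)$ be safe and let $(D,\dot T,\dot t,m)$ be a task. Then there are
$p'\le p$ and $n\ge m$ such that $(p',\dot S\cup_n\dot T)$ is safe and $p'$
forces
\begin{equation}\label{eq:task}
  G\cap D\cap N\ne\emptyset,\qquad \dot t(n)=z(n),\qquad
  y(j)\notin\dot S(j)\text{ for all }j<n.
\end{equation}
If $P=\bL$ and $(p,\dot S)$ is purely safe, then we can arrange that $p'\pure p$
and that the new pair is purely safe.
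\end{Lem}

\begin{proof}
Let $S\in N$ be a guess avoided by $y$. In $N$, choose for each $k$ a sequence
$p\ge p_{k,0}\ge p_{k,1}\ge\cdots$ with all $p_{k,j}\in D$, such that $p_{k,0}$
forces $\dot S\on k=S\on k$, and $p_{k,j}$ decides $\dot S(j)$, $\dot T(j)$ and
$\dot t(j)$. Call the decided values $S_k(j)$, $T_k(j)$ and $t_k(j)$.

By Lemma~\ref{lem:diagonal}, we can fix $k$ such that $y$ avoids $S_k$. Since
$N$ is good, there is $n\ge m$ such that $t_k(n)=z(n)$ and $y(j)\notin T_k(j)$
for all $j\ge n$. Then $p'=p_{k,n}\in N$ forces~\eqref{eq:task}. Moreover,
$S_k\cup_nT_k\in N$ is a guess for $(p',\dot S\cup_n\dot T)$, and $y$ avoids it.

In the pure case, start with a pure guess and use Lemma~\ref{lem:pure} to make
all extensions pure, with each $p_{k,j}$ capturing $D$ instead of belonging to
it.
\end{proof}

\begin{Lem}\label{lem:alltasks}
Let $(D_i,\dot T_i,\dot t_i,m_i)_{i\in\omega}$ list all tasks, and let $G$ be
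generic. Suppose that in $V[G]$ there are numbers $n_i\ge m_i$ and slalom names
$\dot S_i$ such that, for all $i$, we have
$\dot S_{i+1}=\dot S_i\cup_{n_i}\dot T_i$, and~\eqref{eq:task} is true of
$D_i,\dot t_i,n_i,\dot S_i$. Then $G$ meets $D\cap N$ for every dense $D\in N$,
the model $N[G]$ is good, and $y$ avoids $\dot S_0[G]$.
\end{Lem}

\begin{proof}
The first claim is part of~\eqref{eq:task}. The slaloms $\dot S_i[G]$ increase
with $i$ and the $n_i$ are unbounded, so $y$ avoids every $\dot S_i[G]$. Hence
$y(j)\notin\dot T_i[G](j)$ for $j\ge n_i$; and every slalom in $N[G]$ is of the
form $\dot T_i[G]$. Finally, every $t\in\Omega\cap N[G]$ equals $\dot t_i[G]$
for tasks with arbitrarily large $m_i$, so it agrees with $z$ infinitely often.
\end{proof}

\subsection{Density Laver forcing preserves goodness}

Now let $P=\bL$, and let $N$ be good.

\begin{Lem}\label{lem:successors}
Let $(p,\dot S)$ be purely safe, and let $s=\stem(p)$. Then
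$(p^{[s^\frown a]},\dot S)$ is purely safe for a positive set of
$a\in\suc_p(s)$.
\end{Lem}

\begin{proof}
Let $S\in N$ be a pure guess avoided by $y$. Work in $N$. For each $k$, choose
$p_k\pure p$ forcing $\dot S\on k=S\on k$. For each $a\in A_k=\suc_{p_k}(s)$,
choose a pure guess $S_{k,a}$ for $(p_k^{[s^\frown a]},\dot S)$. It begins with
$S\on k$, and it is also a pure guess for $(p^{[s^\frown a]},\dot S)$. Apply
Lemma~\ref{lem:average} to $(S_{k,a})_{a\in A_k}$ to get a $(c+3)$-slalom $T_k$,
where $c$ is the constant of $\dot S$. Then $T_k(n)\subseteq S(n)$ for $n<k$.

Back in $V$, Lemma~\ref{lem:diagonal} shows that $y$ avoids some $T_k$. So $y$
avoids $S_{k,a}\in N$ for a positive set of $a\in A_k$.
\end{proof}

\begin{Lem}\label{lem:onestep}
If $(p,\dot S)$ is safe, then some $N$-generic $q\le p$ forces that $N[G]$ is
good and that $y$ avoids $\dot S$.
\end{Lem}

\begin{proof}
Let $S\in N$ be a guess avoided by $y$. In $N$, choose for each $k$ a condition
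$r_k\le p$ forcing $\dot S\on k=S\on k$, and a pure guess for $(r_k,\dot S)$. By
Lemma~\ref{lem:diagonal}, $y$ avoids one of these guesses. So we may assume that
$(p,\dot S)$ is purely safe.

List all tasks. We build $q$ level by level, attaching to each of its nodes $s$
above the stem a purely safe pair $(p_s,\dot S_s)$ with $\stem(p_s)=s$. The stem
of $q$ is $s_0=\stem(p)$, and its pair is $(p,\dot S)$. Given a node $s$ of
length $|s_0|+i$, apply the pure case of Lemma~\ref{lem:task} to
$(p_s,\dot S_s)$ and the $i$-th task. Call the resulting pair
$(p'_s,\dot S'_s)$. Put $s^\frown a\in p'_s$ into $q$ iff the pair
$((p'_s)^{[s^\frown a]},\dot S'_s)$ is purely safe, and in that case attach this
pair to $s^\frown a$.

By Lemma~\ref{lem:successors}, $q$ is a condition. By construction,
$q^{[s]}\le p'_s\le p$ for all $s\in q$ above the stem. So if $q\in G$, then $G$
contains $p'_{\ell\on n}$ for all $n\ge|s_0|$, and Lemma~\ref{lem:alltasks}
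applies to the pairs along $\ell$.
\end{proof}

In particular $\bL$ is proper, since every model is good for some $y,z$, and
every condition in the model is then part of a safe pair.

\section{Countable support iterations}\label{sec:iteration}

Let $(P_\alpha)_{\alpha\le\delta}$ be the countable support iteration of $\bL$
of some length $\delta$. The only result of Sections~\ref{sec:safe}
and~\ref{sec:iteration} that is needed afterwards is the following.

\begin{Thm}\label{thm:preservation}
For every slalom $S$ and every $t\in\Omega$ in $V[G_\delta]$ there are
$y,z\in\Omega\cap V$ such that $y(n)\notin S(n)$ for almost all $n$, and
$z(n)=t(n)$ for infinitely many $n$.
\end{Thm}

Let $N$ be a model that contains the iteration and is good for $y,z$. Let
$\alpha\le\beta\le\delta$ be in $N$. A \emph{$\beta$-pair} is a pair
$(p,\dot S)\in N$ for the forcing $P_\beta$. In $V[G_\alpha]$, call it
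\emph{safe at $\alpha$} if $N[G_\alpha]$ is good, $p\on\alpha\in G_\alpha$, and
$(p,\dot S)$ is safe over $N[G_\alpha]$ as a pair for $P_\beta/G_\alpha$. For
$\alpha=\beta$ the quotient is trivial, and this just says that $N[G_\beta]$ is
good, $p\in G_\beta$, and $y$ avoids $\dot S[G_\beta]$.

\begin{Lem}\label{lem:iteration}
Let $\alpha\le\gamma\le\beta\le\delta$ be in $N$. Assume that $q\in P_\alpha$ is
$N$-generic, and that $\dot\pi$ is a $P_\alpha$-name (not necessarily in $N$)
which $q$ forces to be a $\beta$-pair that is safe at $\alpha$. Then there is an
$N$-generic $q^+\in P_\gamma$ with $q^+\on\alpha=q$ which forces that $\dot\pi$
is safe at $\gamma$.
\end{Lem}

\begin{proof}
We use induction on $\gamma$, for all $\alpha$ and $\beta$ at once. We may
assume $\alpha<\gamma$.

\smallskip
\emph{Reduction to $\beta=\gamma$.}
Let $G_\alpha$ contain $q$, and let $(p,\dot S)$ be the value of $\dot\pi$. Take
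a guess $S\in N[G_\alpha]$ avoided by $y$, and a $P_\alpha$-name
$\dot S^*\in N$ for it. By elementarity, $N$ contains a $P_\gamma$-name $\dot R$
for the following slalom. If $p\on\gamma\in G_\gamma$, it is a guess for
$(p,\dot S)$ in $P_\beta/G_\gamma$ that agrees with $\dot S^*$ on as long an
initial segment as possible. (If the possible lengths are unbounded, it is
$\dot S^*$ itself, which is then a guess because the guesses form a closed set.)
If $p\on\gamma\notin G_\gamma$, all its values are empty.

Then $(p\on\gamma,\dot R)$ is a $\gamma$-pair. If $r\le p$ forces
$\dot S\on k=S\on k$ in $P_\beta/G_\alpha$, then $r\on\gamma$ forces
$\dot R\on k=S\on k$ in $P_\gamma/G_\alpha$. Indeed, when
$r\on\gamma\in G_\gamma$, any guess for $(r,\dot S)$ in $P_\beta/G_\gamma$ is a
guess for $(p,\dot S)$ that begins with $S\on k$. So $S$ is a guess for
$(p\on\gamma,\dot R)$, and this pair is safe at $\alpha$. Whenever it is safe at
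$\gamma$, so is $(p,\dot S)$, as witnessed by
$\dot R[G_\gamma]\in N[G_\gamma]$. We can therefore replace $\dot\pi$ by a name
for the new pair, and assume $\beta=\gamma$.

\smallskip
\emph{Successor case: $\beta=\gamma=\xi+1$.}
By the induction hypothesis for $\xi$, we may assume $\alpha=\xi$. In
$V[G_\alpha]$, the quotient $P_\beta/G_\alpha$ is equivalent to $\bL$, by
evaluation of the last coordinate. Apply Lemma~\ref{lem:onestep} there, to the
model $N[G_\alpha]$ and the value of $\dot\pi$. Let $q^+(\alpha)$ be a name for
the resulting condition. By Fact~\ref{fact:proper}, $q^+$ is $N$-generic.

\smallskip
\emph{Limit case: $\beta=\gamma$ is a limit.}
Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N\cap\beta$ and cofinal in this
set, and list all tasks for $P_\beta$ in $N$. We construct $N$-generic
conditions $q_i\in P_{\alpha_i}$ and $P_{\alpha_i}$-names $\dot\pi_i$ such that
$q_i$ forces $\dot\pi_i$ to be a $\beta$-pair that is safe at $\alpha_i$. Start
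with $q_0=q$ and $\dot\pi_0=\dot\pi$.

Given $q_i$ and $\dot\pi_i$, work in $V[G_{\alpha_i}]$ with
$q_i\in G_{\alpha_i}$. Apply Lemma~\ref{lem:task}, for the model
$N[G_{\alpha_i}]$ and the forcing $P_\beta/G_{\alpha_i}$, to the value of
$\dot\pi_i$ and the $i$-th task (with its dense set restricted to the quotient).
The new condition lies in $N[G_{\alpha_i}]\cap V=N$, and the new name has the
form $\dot S\cup_n\dot T$ with $\dot S,\dot T\in N$. So the result is again a
$\beta$-pair that is safe at $\alpha_i$. Let $\dot\pi_{i+1}$ be a name for it.
The induction hypothesis for $\alpha_{i+1}$ gives $q_{i+1}$, with
$q_{i+1}\on\alpha_i=q_i$.

Put $q^+=\bigcup_iq_i\in P_\beta$. Let $G_\beta$ contain $q^+$, and let
$(p_i,\dot S_i)$ be the value of $\dot\pi_i$. For $j\ge i$ we have $p_j\le p_i$
and $p_j\on\alpha_j\in G_{\alpha_j}$, hence $p_i\on\alpha_j\in G_{\alpha_j}$.
The support of $p_i\in N$ is countable, so it is contained in
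$N\cap\beta\subseteq\sup_j\alpha_j$. By
Fact~\ref{fact:iteration}(\ref{it:limit}), $p_i\in G_\beta$ for all $i$.
As $G_\beta$ is generic over $V[G_{\alpha_i}]$ for the quotient, the instance
of~\eqref{eq:task} forced by $p_{i+1}$ is true in $V[G_\beta]$. Here we may write
$N$ for $N[G_{\alpha_i}]$, since these models contain the same elements of
$P_\beta$. Now Lemma~\ref{lem:alltasks} shows that $q^+$ is $N$-generic and
forces $\dot\pi_0$ to be safe at $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preservation}]
Given $p\in P_\delta$ and names for $S$ and $t$, take a model $N$ containing
these and the iteration. Choose $y,z$ for which $N$ is good. Apply
Lemma~\ref{lem:iteration}, with $\alpha=0$ and $\gamma=\beta=\delta$, to the
pair formed by $p$ and the empty slalom. We get a condition forcing that
$p\in G_\delta$ and that $N[G_\delta]$ is good. So some extension of $p$ forces
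that $y$ and $z$ are as required.
\end{proof}

\section{The proof of \textup{BC+dBC}}\label{sec:proof}

Assume CH, and let $G$ be generic for the countable support iteration of $\bL$
of length $\omega_2$. Subsets of smz sets are smz, and subsets of sm sets are
sm. So it suffices to show in $V[G]$ that a set $X\subseteq2^\omega$ of size
$\aleph_1$ has neither property.

By Fact~\ref{fact:iteration}(\ref{it:catch}), $X\in V[G_\alpha]$ for some
$\alpha<\omega_2$. Let $(\varphi_n)$ be the homomorphisms added by the next
iterand. By Theorem~\ref{thm:onto}, almost all $\varphi_n$ are onto, and every
point of $\Omega\cap V[G_{\alpha+1}]$ is eventually equal to
$(\varphi_n(x))_{n\in\omega}$ for some $x\in X$. By
Fact~\ref{fact:iteration}(\ref{it:tail}), we can apply
Theorem~\ref{thm:preservation} with $V[G_{\alpha+1}]$ as the ground model.
Together, these show that the following hold in $V[G]$:
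\begin{enumerate}
\item[(A)] For every slalom $S$ there is $x\in X$ with $\varphi_n(x)\notin S(n)$
  for almost all~$n$.
\item[(B)] For every $t\in\Omega$ there is $x\in X$ with $\varphi_n(x)=t(n)$ for
  infinitely many~$n$.
\end{enumerate}

\smallskip\noindent\emph{$X$ is not smz.}
Choose $k_n$ such that $\varphi_n(x)$ depends only on $x\on k_n$. Let $\sigma_n$
be any strings of length $k_n$. The image of $[\sigma_n]$ under $\varphi_n$ is a
singleton $S(n)$. By~(A), some $x\in X$ lies in only finitely many of the sets
$[\sigma_n]$.

\smallskip\noindent\emph{$X$ is not sm.}
For almost all $n$, the kernel of $\varphi_n$ has measure $2^{-n}$. So
\[
  Z=\{u\in2^\omega:\ \varphi_n(u)=0\text{ for infinitely many }n\}
\]
is null. Let $u\in2^\omega$. By~(B), there is $x\in X$ with
$\varphi_n(x)=\varphi_n(u)$ for infinitely many $n$. By linearity $x+u\in Z$.
Hence $X+Z=2^\omega$.

This proves the main theorem. \qed

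\section{A word on the circle and the real line}\label{sec:circle}

This section is not needed for the main theorem. We show that BC and dBC hold in
the same extension for $\bT=\mathbb R/\mathbb Z$ and for $\mathbb R$.

Label the half-open dyadic arcs of length $2^{-n}$ by the elements of $B_n$. For
$x\in\bT$, let $\psi_{n,a}(x)$ be the label of the arc containing $ax$. Weyl's
theorem~\cite{Wey} says that if $1,x_1,\dots,x_h$ are linearly independent over
$\mathbb Q$, then the sequence $(ax_1,\dots,ax_h)_{a\in\omega}$ is
equidistributed in $\bT^h$. In that case, the set of $a$ for which the values
$\psi_{n,a}(x_i)$ fail to exhaust $B_n$ has density at most $2^n(1-2^{-n})^h$.

Every uncountable subset of $\bT$ contains such tuples for all $h$. As in
Lemma~\ref{lem:linear}, it follows that for positive $A$ and any $v_a\in B_n$,
the set $\{a\in A: a\ne0,\ \psi_{n,a}(x)=v_a\}$ is positive for all but
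countably many $x$. This is enough for the proof of Theorem~\ref{thm:onto}. So
for $X\subseteq\bT$ of size $\aleph_1$ in $V[G]$, statements (A) and (B) hold
for the maps $\psi_n=\psi_{n,\ell(n)}$, where $\ell$ is a generic real added
after $X$. Also, $\ell(n)\ne0$ for almost all $n$.

On an arc of length $2^{-n}/(\ell(n)+1)$, the map $\psi_n$ takes at most two
values. So (A) shows that $X$ is not smz. Let $Z$ be the set of $u\in\bT$ such
that $\ell(n)u$ is within $2^{-n}$ of $0$ for infinitely many $n$.
Multiplication by a nonzero integer preserves the measure on $\bT$, so $Z$ is
null; and (B) gives $X+Z=\bT$.

Finally, the quotient homomorphism $\mathbb R\to\bT$ is countable-to-one and
Lipschitz, and preimages of null sets under it are null. It would therefore send
an uncountable smz or sm subset of $\mathbb R$ to such a subset of $\bT$.

\end{document}
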